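# A short proof of the Fan–Schmeling–Troubetzkoy theorem by copying digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Schmeling and Troubetzkoy determined the size of the set of points that a Gibbs-typical orbit of the doubling map approximates at a given polynomial rate, and the size of its complement. We prove their theorem using three short lemmas and textbook facts about Gibbs measures. The hardest step, a multifractal mass transference principle, is replaced by one observation: after a fixed set of digits is deleted, the well-approximable set contains a whole level set of the local dimension. We also decide exactly when their formula holds at the one endpoint that their proof does not cover.

## 1. Introduction

Logarithms, entropy and pressure are in base 2. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$.

Let $Tx=2x$ on $\mathbb T=\mathbb R/\mathbb Z$. Let $\phi:\mathbb T\to\mathbb R$ be Hölder with pressure zero, and let $\mu$ be its invariant Gibbs measure. For $t>0$ put

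$$I_t(x)=\{y:\ \|T^jx-y\|<j^{-1/t}\text{ for infinitely many }j\},\qquad F_t(x)=\mathbb T\setminus I_t(x).$$

These are the sets $I^\kappa(x)$ and $F^\kappa(x)$ of [FST], with $t=1/\kappa$. The set $I_t(x)$ increases with $t$.

For an invariant probability measure $\nu$, let $h(\nu)$ be its entropy and let $a(\nu)=-\int\phi\,d\nu$. Put

$$h=h(\mu),\qquad e_{\max}=a(\mathrm{Leb}),\qquad e^+=\max_\nu a(\nu),$$

$$G_a=\Big\{y:\ \lim_{r\to0}\frac{\log\mu(B(y,r))}{\log r}=a\Big\},\qquad E(a)=\dim G_a .$$

**Theorem 1** (Fan–Schmeling–Troubetzkoy). *Fix an ergodic measure $\nu$. For $\mu$-almost every $x$, the following hold for all $t>0$.*

**(A)** *$\nu(I_t(x))=1$ if $t>a(\nu)$, and $\nu(I_t(x))=0$ if $t<a(\nu)$.*

**(B)** *$F_t(x)=\emptyset$ if $t>e^+$, and $F_t(x)\ne\emptyset$ if $t<e^+$.*

**(C)** *If $t\neq e^+$, then*
$$\dim F_t(x)=\begin{cases}1,& t\le e_{\max},\\ E(t),& t>e_{\max}.\end{cases}$$

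**(D)**
$$\dim I_t(x)=\begin{cases}t,& t\le h,\\ E(t),& h<t<e_{\max},\\ 1,& t\ge e_{\max}.\end{cases}$$

When $\nu$ is the Gibbs measure $\nu_\psi$, part (A) gives the critical exponent $\kappa_{\phi,\psi}=1/\int(-\phi)\,d\nu_\psi$. Part (B) gives $\kappa^F_\phi=1/e^+$. Thus (A)–(D) contain Theorems 1.1–1.4 of [FST], apart from one value of $t$.

That value is $t=e^+$ in (C). The printed statement includes it and asserts $\dim F_{e^+}(x)=E(e^+)$. However, the authors note at the end of their Section 5 that their argument gives only an upper bound there. We prove the assertion whenever it is true and disprove it otherwise.

**Theorem 2.** *If $E(e^+)=0$, then $F_{e^+}(x)=\emptyset$ for $\mu$-almost every $x$. If $E(e^+)>0$, as for Lebesgue measure, then $\dim F_{e^+}(x)<E(e^+)$ for $\mu$-almost every $x$.*

### Earlier proofs

The difficult part of Theorem 1 is the bound $\dim I_t\ge t$ for $t<h$.

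- In [FST, §7] it is proved with trees of good words, superexponential probability estimates and a Cantor construction. The other parts use a multiple decorrelation inequality, hitting-time exponents, and a separate transfer from the shift to the circle.
- Liao and Seuret [LS] extended the theorem to expanding Markov maps. They use decay of correlations, hitting-time and return-time theorems, and versions of the hitting lemmas of [FST].
- The difficult bound can also be derived from (A) by a mass transference theorem for multifractal measures, such as that of Barral and Seuret [BS]. The work then lies in that theorem. He [He] has simplified the proofs of several mass transference principles using Hausdorff content.
- Persson and Rams [PR] gave an energy argument. For Gibbs measures it reaches only those $t$ below a uniform Frostman exponent of $\mu$.
- Daviaud [D] proved $\dim I_t=t$ for $t\le\dim\mu$ for exact-dimensional measures with summable mixing. This builds on work of Järvenpää, Järvenpää, Myllyoja and Stenflo on independent centres.

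Several of these results apply to far more general systems than the one treated here.

### What is new

The main contribution is the proof of Theorem 1, and in particular Lemma 2. That lemma gives every lower bound in (D) by one deterministic argument. It constructs no measure, estimates no energy or content, and invokes no transference theorem.

The probabilistic estimates needed for Theorem 1 are one union bound and two first moments. We use neither decay of correlations nor any hitting-time or return-time theorem. No separate transfer to the circle is needed.

To my knowledge Theorem 2 is also new. Liao and Seuret remark that they do not know whether every point is covered at $t=e^+$. Theorem 2 answers this for the doubling map when $E(e^+)=0$.

Several ideas are borrowed. Inserting digits and then deleting them by a Hölder map is a familiar device; see Feng and Wu [FW]. Here the inserted blocks occupy a positive proportion of the digits and are copied from $x$. Lemma 1 is a variant of [FST, Lemma 5.1], and the deduction of (A)–(C) follows the outline of [FST]. Lemma 3(ii) uses the standard fractional-moment trick. The proof of Theorem 2 is a percolation-type count, in the spirit of the treatment of Lebesgue measure and radii $C/j$ in [HSSZ].

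## 2. Background

We identify a point $y$ with its binary expansion $y_1y_2\ldots$, so that $T$ is the shift. For a dyadic rational, everything below applies to either expansion. Write $y|_n=y_1\ldots y_n$.

The cylinder $[w]$ of a word $w$ corresponds to a closed arc of length $2^{-|w|}$. Hausdorff dimension may be computed with covers by cylinders. We say that $w$ *occurs in $x$ at time $j$* if $x_{j+1}\ldots x_{j+|w|}=w$.

Write $S_ng=\sum_{i<n}g\circ T^i$. The symbols $\asymp$ and $\gtrsim$ hide positive constants that do not depend on the point, the word or its length.

We use three textbook facts.

**Gibbs measures** [B, Chapter 1]. A Hölder function $g$ has a unique invariant probability measure $\nu_g$ with
$$\nu_g[y|_n]\asymp2^{S_ng(y)-nP(g)}.$$
This measure is ergodic, has no atoms, and attains the maximum in $P(g)=\max_\nu\big(h(\nu)+\int g\,d\nu\big)$.

**Pressure** [PP, Chapters 3–4]. The function $p(q)=P(q\phi)$ is convex and $C^1$, with $p'(q)=\int\phi\,d\nu_{q\phi}$.

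**Billingsley's lemma** [BP, §1.4]. Let $\nu$ be a probability measure, let $A$ be a Borel set, and put $d(y)=\liminf_n-\frac1n\log\nu[y|_n]$. If $d\le s$ on $A$, then $\dim A\le s$. If $d\ge s$ on $A$ and $\nu(A)>0$, then $\dim A\ge s$.

### Immediate consequences

The Gibbs property gives a constant $C>1$ such that, for all words,

$$C^{-1}\mu[u]\mu[v]\le\mu[uv]\le C\mu[u]\mu[v],\tag{1}$$

$$\mu[w]\ge C^{-1}2^{-e^+|w|}.\tag{2}$$

For (2), apply the Gibbs property at the periodic point $www\ldots$, whose orbit carries an invariant measure.

If $\|y-y'\|\le2^{-n}$, then $|S_n\phi(y)-S_n\phi(y')|=O(1)$, because $\phi$ is Hölder. The ball $B(y,2^{-n})$ meets at most three cylinders of length $n$, and contains $[y|_n]$ up to an endpoint. Hence $\mu(B(y,2^{-n}))\asymp2^{S_n\phi(y)}\asymp\mu[y|_n]$. With Birkhoff's theorem this gives

$$G_a=\{y:\ \mu[y|_n]=2^{-an+o(n)}\},\qquad \nu(G_{a(\nu)})=1\ \text{ for ergodic }\nu.\tag{3}$$

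Put $\mu_q=\nu_{q\phi}$ and $a_q=a(\mu_q)=-p'(q)$. Then $a_q$ is continuous and nonincreasing in $q$. Since $\mu_1=\mu$ and $\mu_0=\mathrm{Leb}$, we have
$$p(1)=0,\quad a_1=h,\qquad p(0)=1,\quad a_0=e_{\max}.$$
For $q<0$ the variational formula gives $1+|q|a_q\ge p(q)\ge|q|e^+$. So $a_q\to e^+$ as $q\to-\infty$.

The Gibbs property also gives

$$\mu_q[w]\asymp2^{-|w|p(q)}\mu[w]^q.\tag{4}$$

Thus $-\frac1n\log\mu_q[y|_n]\to p(q)+qa_q$ at every point of $G_{a_q}$, which has full $\mu_q$-measure. By Billingsley's lemma,

$$E(a_q)=p(q)+qa_q=h(\mu_q),\qquad \dim A\ge E(a_q)\ \text{ whenever }\mu_q(A)>0.\tag{5}$$

In particular $E(h)=h$ and $E(e_{\max})=1$.

Finally, occurrences of words give approximations:

$$\text{if $y|_m$ occurs in $x$ at a time $1\le j<2^{tm}$, then }\ \|T^jx-y\|\le2^{-m}<j^{-1/t}.\tag{6}$$

## 3. Three lemmas

Probabilities and expectations refer to $x$ chosen according to $\mu$.

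**Lemma 1** (every word occurs on time). *For almost every $x$ and all large $n$, every word $w$ of length $n$ occurs in $x$ at a time $j$ with*
$$n\le j\le n^3/\mu[w].$$

*Proof.* Let $M=\lfloor n^2/\mu[w]\rfloor$ and inspect the times $j=n,2n,\dots,Mn$ in turn. By (1), whatever the first $j$ digits of $x$ are, the conditional probability that $w$ occurs at time $j$ is at least $\mu[w]/C$. So all $M$ inspections fail with probability at most
$$(1-\mu[w]/C)^M\le \exp\big(-(n^2-1)/C\big).$$
There are $2^n$ words of length $n$, and $\sum_n2^n\exp(-(n^2-1)/C)<\infty$. Apply the Borel–Cantelli lemma. ∎

Call $x$ *rich* if it satisfies the conclusion of Lemma 1. For rich $x$ and every $t>0$,

$$y\in F_t(x)\ \Longrightarrow\ \mu[y|_n]\le n^32^{-tn}\ \text{ for all large }n.\tag{7}$$

Indeed, each large $n$ that violates the inequality gives an occurrence of $y|_n$ at a time $n\le j<2^{tn}$. By (6), infinitely many such $n$ would put $y$ in $I_t(x)$.

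**Lemma 2** (copying). *If $x$ is rich and $0<t\le a$, then*
$$\dim I_t(x)\ge\frac ta\,E(a).$$

*Proof.* Fix $0<\theta<t/a$. Take $n_1$ so large that the conclusion of Lemma 1 holds for all $n\ge n_1$, and define
$$m_k=\lfloor n_k/\theta\rfloor,\qquad n_{k+1}=(k+1)m_k .$$
Thus $m_{k-1}=o(n_k)$. Call the positions in the intervals $(n_k,m_k]$ *reserved*, and all other positions *free*. Let $\Delta$ be the map on binary sequences that deletes the digits in reserved positions. We claim that

$$\Delta(I_t(x))\supset G_a .$$

Given $z\in G_a$, write a sequence $y$ from left to right by two rules.

- In the free positions, write the digits of $z$ in order.
- Once $y|_{n_k}$ has been written, find it in $x$ at a time $j_k$ with $n_k\le j_k\le n_k^3/\mu[y|_{n_k}]$. Fill the positions $(n_k,m_k]$ with the digits of $x$ that follow this occurrence.

Then $\Delta(y)=z$, and the longer word $y|_{m_k}$ also occurs in $x$ at time $j_k$.

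To bound $j_k$, write $y|_{n_k}=uv$ with $|u|=m_{k-1}=o(n_k)$. The word $v$ is a block of consecutive digits of $z|_{n_k}$, so $\mu[v]\ge\mu[z|_{n_k}]$ by invariance. By (1), (2) and (3),
$$\mu[y|_{n_k}]\ge C^{-1}\mu[u]\,\mu[z|_{n_k}]=2^{-an_k+o(n_k)}.$$
Since $a<t/\theta$, for all large $k$ we get
$$n_k\le j_k\le2^{an_k+o(n_k)}<2^{tm_k}.$$
By (6), $y\in I_t(x)$. This proves the claim.

If $n_k\le n<n_{k+1}$, the number of reserved positions up to $n$ is at most
$$m_{k-1}+\min(n,m_k)-n_k\le o(n)+(1-\theta)n,$$
because $n_k\ge\theta m_k$. So $\Delta$ maps each cylinder of length $n$ into a cylinder of length at least $\theta n-o(n)$. In other words, $\Delta$ is Hölder on sequence space with every exponent less than $\theta$. Therefore
$$E(a)\le\dim\Delta(I_t(x))\le\theta^{-1}\dim I_t(x).$$
Let $\theta\uparrow t/a$. ∎

**Lemma 3** (first moments). *Fix $t>0$.*

*(i) If $\nu$ is ergodic and $t<a(\nu)$, then $\nu(I_t(x))=0$ almost surely.*

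*(ii) If $0\le q\le1$, then $\dim I_t(x)\le p(q)+qt$ almost surely.*

*Proof.* (i) For $y\in G_{a(\nu)}$, invariance of $\mu$ gives
$$\sum_j\mu\{x:\|T^jx-y\|<j^{-1/t}\}=\sum_j\mu\big(B(y,j^{-1/t})\big)=\sum_jj^{-a(\nu)/t+o(1)}<\infty .$$
So $y\notin I_t(x)$ almost surely. Now use (3) and Fubini's theorem.

(ii) Let $W_n(x)$ be the set of words of length $n$ that occur in $x$ at some time $1\le j\le2^{t(n+1)}$. Since $\min(1,b)\le b^q$ for $b>0$, (4) gives
$$\mathbb E\,\#W_n\le\sum_{|w|=n}\min\big(1,2^{t(n+1)}\mu[w]\big)\le2^{qt(n+1)}\sum_{|w|=n}\mu[w]^q\asymp2^{n(p(q)+qt)}.$$
Hence, for each $s>p(q)+qt$, we have $\sum_n2^{-sn}\#W_n<\infty$ almost surely.

If $2^{tn}\le j<2^{t(n+1)}$, the ball $B(T^jx,j^{-1/t})$ has radius at most $2^{-n}$, and its centre lies in $[w]$ for some $w\in W_n$. It therefore lies in the arc of length $3\cdot2^{-n}$ concentric with $[w]$. For every $N$, these arcs with $n\ge N$ cover $I_t(x)$. Thus $\dim I_t(x)\le s$. Let $s\downarrow p(q)+qt$ along a sequence. ∎

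## 4. Proof of Theorem 1

Almost every $x$ is rich and satisfies the conclusions of Lemma 3 in the following countably many cases:

- part (i), for rational $t$ and the measures $\nu$ and $\mu_q$ with $q\in\mathbb Q$;
- part (ii), for rational $t$ and $q$.

Fix such an $x$. Since $I_t$ increases with $t$ and $p$ is continuous, (i) then holds for these measures and all real $t$ in its range. Likewise (ii) holds for all $t>0$ and $q\in[0,1]$.

**(A)** If $t>a(\nu)$, then $G_{a(\nu)}\subset I_t$ by (3) and (7), so $\nu(I_t)=1$. The case $t<a(\nu)$ is Lemma 3(i).

**(B)** If $t>e^+$, then (2) and (7) show that $F_t=\emptyset$. If $t<e^+$, choose a rational $q$ with $a_q>t$. Then $\mu_q(F_t)=1$ by Lemma 3(i).

**(C)** If $t<e_{\max}=a_0$, then $F_t$ has full Lebesgue measure by Lemma 3(i). If $t>e^+$, then $F_t$ is empty by (B), and $G_t$ is empty by (2) and (3).

Suppose $e_{\max}\le t<e^+$. Since $E(e_{\max})=1$, it suffices to prove $\dim F_t=E(t)$. Let $q$ be the smallest solution of $a_q=t$. It exists and satisfies $q\le0$, because $a_0\le t$ and $a_q\to e^+$ as $q\to-\infty$.

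Every rational $q'<q$ has $a_{q'}>t$, so $\mu_{q'}(F_t)=1$. By (5), $\dim F_t\ge p(q')+q'a_{q'}$. Letting $q'\uparrow q$ gives $\dim F_t\ge E(t)$.

Conversely, for any $q\le0$, any $t>0$ and any word $w$ of length $n$, (4) shows that

$$\mu[w]\le n^32^{-tn}\ \Longrightarrow\ \mu_q[w]\gtrsim n^{3q}\,2^{-n(p(q)+qt)}.\tag{8}$$

By (7), this applies to all long prefixes of each $y\in F_t$. For our choice of $q$, Billingsley's lemma gives $\dim F_t\le p(q)+qt=E(t)$.

**(D)** If $t\le h$, apply Lemma 2 with $a=h$ and Lemma 3(ii) with $q=1$. Both bounds equal $t$.

If $h\le t\le e_{\max}$, write $t=a_q$ with $q\in[0,1]$. Apply Lemma 2 with $a=t$ and Lemma 3(ii) with this $q$. By (5), both bounds equal $E(t)$.

In particular $\dim I_{e_{\max}}=1$, so $\dim I_t=1$ for all $t\ge e_{\max}$. ∎

## 5. The endpoint: proof of Theorem 2

This section is not needed for Theorem 1. Put $t=e^+$. Summing (2) over the words of length $n$ and letting $n\to\infty$ shows that $t\ge1$. Let $L_n=\lfloor2^{tn-2}\rfloor$.

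**Step 1.** *There is $\beta>0$ such that, for large $n$, each word $w$ of length $n$ occurs at some time in $[0,L_n)$ with probability at least $\beta$.*

Let $Z$ count these occurrences. By (2), $\mathbb EZ=L_n\mu[w]\gtrsim1$.

The numbers $M_d=C\max_{|u|=d}\mu[u]$ are submultiplicative by (1). They tend to $0$ because $\mu$ has no atoms. Hence they decay exponentially, and $\sum_dM_d<\infty$.

By (1), the probability that $w$ occurs at both times $j$ and $j+d$ is at most $M_d\,\mu[w]$ if $1\le d<n$. It is at most $C\mu[w]^2$ if $d\ge n$. Therefore
$$\mathbb EZ^2\le\Big(1+2\sum_dM_d\Big)\mathbb EZ+C(\mathbb EZ)^2=O\big((\mathbb EZ)^2\big).$$
By Cauchy–Schwarz, $\mu\{Z>0\}\ge(\mathbb EZ)^2/\mathbb EZ^2\gtrsim1$, as required.

Define $\delta>0$ by $2^{-2\delta}=1-\beta/C$.

**Step 2.** *There is $q<0$ with $p(q)+qt<E(t)+\delta$.*

We use three more standard facts about the shift (see [W]). Entropy is weak-\* upper semicontinuous. The entropy of an invariant measure is the average of the entropies of its ergodic components. For ergodic $\lambda$, we have $-\frac1n\log\lambda[y|_n]\to h(\lambda)$ almost everywhere (Shannon–McMillan–Breiman).

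Take a sequence $q_i\to-\infty$ along which $\mu_{q_i}$ converges to a measure $\rho$. Then $a(\rho)=e^+$ and $h(\rho)\ge\limsup h(\mu_{q_i})$. Since $e^+$ is the maximum of $a$, almost every ergodic component $\lambda$ of $\rho$ has $a(\lambda)=e^+$. Choose one that also has $h(\lambda)\ge h(\rho)$.

By (3) and Billingsley's lemma, $E(t)\ge h(\lambda)\geq\limsup h(\mu_{q_i})$. For $q_i<0$ we also have
$$p(q_i)+q_it\le p(q_i)+q_ia_{q_i}=h(\mu_{q_i}).$$
So $q=q_i$ works for large $i$.

**Step 3.** Consider the time windows $J_m=[2L_m,3L_m)$. All their elements are less than $2^{tm}$. Since $t\ge1$, we have $3L_m+m\le2L_{m+1}$ for large $m$. So the occurrences of a word of length $m$ at times in $J_m$ are determined by the first $2L_{m+1}$ digits of $x$.

For large $N$ and $n>N$, let $V_{N,n}(x)$ be the set of words $w$ of length $n$ such that

1. $\mu[w]\le n^32^{-tn}$, and
2. for each $N<m\le n$, the prefix $w|_m$ occurs in $x$ at no time in $J_m$.

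By (8), at most $2^{n(p(q)+qt)+o(n)}$ words satisfy condition 1.

By Step 1 and (1), whatever the first $2L_m$ digits of $x$ are, $w|_m$ occurs at a time in $J_m$ with conditional probability at least $\beta/C$. So a given word satisfies condition 2 with probability at most $2^{-2\delta(n-N)}$.

Put $s=E(t)-\delta$. By Step 2, $\sum_n2^{-sn}\,\mathbb E\,\#V_{N,n}<\infty$. Hence, almost surely, for every large $N$,
$$\#V_{N,n}=o(2^{sn})\qquad(n\to\infty).$$

By (6) and (7), if $x$ is rich, each $y\in F_t(x)$ has a large $N$ such that $y|_n\in V_{N,n}$ for all $n>N$. If $s\le0$, the sets $V_{N,n}$ are eventually empty, so $F_t(x)=\emptyset$. If $s>0$, they cover $F_t(x)$ by countably many sets of dimension at most $s$, so $\dim F_t(x)\le s<E(t)$. Both assertions of Theorem 2 follow. ∎

## 6. Two remarks

**The mass transference statement of [FST].** The points built in Lemma 2 have prefixes $y|_{m_k}$ that occur in $x$ before time $2^{tm_k}$. Taking $a=h$ therefore also proves the "multi-fractal mass transference principle" of [FST, §7]: for $0<t<h$, the points with lower hitting-time exponent at most $t$ form a set of dimension at least $t$.

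**Potentials on sequence space.** Suppose $\phi$ is Hölder only on $\{0,1\}^{\mathbb N}$, as for Bernoulli measures, and define $G_a$ by cylinders as in (3). The comparison of balls with cylinders is then needed only in Lemma 3(i).

If $\nu$ is ergodic and has no atoms, the frequency of ones in a $\nu$-typical $y$ exists and lies in $(0,1)$. So the run of equal digits starting at position $n+1$ has length $o(n)$, and $B(y,2^{-n-o(n)})\subset[y|_n]$. This suffices for Lemma 3(i). Both theorems therefore hold in this setting too, with $\nu$ nonatomic in (A).

## References

[B] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[BP] C. Bishop and Y. Peres, *Fractals in Probability and Analysis*, Cambridge University Press, 2017.

[BS] J. Barral and S. Seuret, Heterogeneous ubiquitous systems in $\mathbb R^d$ and Hausdorff dimension, *Bull. Braz. Math. Soc.* 38 (2007).

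[D] E. Daviaud, Hausdorff dimension of dynamical Diophantine approximation associated with ergodic mixing systems, *Adv. Math.* 482 (2025), 110621; arXiv:2502.13051.

[FST] A.-H. Fan, J. Schmeling and S. Troubetzkoy, Dynamical Diophantine approximation, arXiv:0705.4203. Published as: A multifractal mass transference principle for Gibbs measures with applications to dynamical Diophantine approximation, *Proc. London Math. Soc.* 107 (2013). Numbering refers to the arXiv version.

[FW] D.-J. Feng and J. Wu, The Hausdorff dimension of recurrent sets in symbolic spaces, *Nonlinearity* 14 (2001), 81–85.

[He] Y. He, A unified approach to mass transference principle and large intersection property, arXiv:2402.00513.

[HSSZ] M. Hauke, A. Shubin, E. Stefanescu and A. Zafeiropoulos, Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections, arXiv:2604.02005.

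[LS] L. Liao and S. Seuret, Diophantine approximation by orbits of expanding Markov maps, *Ergodic Theory Dynam. Systems* 33 (2013); arXiv:1111.1081.

[PP] W. Parry and M. Pollicott, *Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics*, Astérisque 187–188, 1990.

[PR] T. Persson and M. Rams, On shrinking targets for piecewise expanding interval maps, *Ergodic Theory Dynam. Systems* 37 (2017); arXiv:1406.6785.

[W] P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Math. 79, Springer, 1982.
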